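\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
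\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gL}{\mathfrak L}
\newcommand{\bw}{\mathbf w}
\newcommand{\scrc}{\mathscr C}
\newcommand{\scrd}{\mathscr D}
\newcommand{\scre}{\mathscr E}
\newcommand{\scrl}{\mathscr L}
\newcommand{\scro}{\mathscr O}
\newcommand{\scrv}{\mathscr V}
\newcommand{\scrw}{\mathscr W}
\newcommand{\scrx}{\mathscr X}
\newcommand{\qpbar}{\overline{\mathbb Q}_p}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[The adjoint $L$-ideal and ramification]{The adjoint $L$-ideal and ramification of the Hilbert modular eigenvariety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balasubramanyam, Bergdall and Longo proved that the adjoint $L$-ideal is invertible near a very decent classical point of the Hilbert modular eigenvariety, and that its vanishing at the point is equivalent both to criticality and to ramification of the weight map. We give a shorter proof. The equivalences follow from a rank count and the derivative of an eigenvector equation, and they need neither smoothness of the eigenvariety nor vanishing of a Selmer group. Invertibility needs only unique factorization in the local ring, which we obtain from a direct bound on the tangent space.
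\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a totally real field $F$ of degree $d$. Finite slope Hilbert eigenforms over $F$ vary in an eigenvariety $\scre$, which maps to a weight space $\scrw$. Poincar\'e duality produces an ideal sheaf on $\scre$ that plays the role of a $p$-adic adjoint $L$-function. This article gives a short proof that, at classical points, this sheaf detects the ramification of $\scre\to\scrw$.

\subsection{Context}
Hida showed that adjoint $L$-values measure congruences between cusp forms \cite{Hida}, and Ghate and Dimitrov extended this to Hilbert modular forms \cite{Ghate,Dimitrov}. On the eigencurve the counterpart of a congruence is ramification over weight space. Kim \cite{Kim} and Bella\"iche \cite[Chapter 9]{Bel} related it to a pairing on overconvergent modular symbols, the latter through his theory of $L$-ideals. Wu studied symplectic groups in the same spirit \cite{Wu}. For $p$ totally split in $F$, Hsu gave criteria for ramification at classical points of the eigenvariety of overconvergent Hilbert cusp forms, without reference to $L$-ideals \cite{Hsu}.

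The theorem below is due to Balasubramanyam, Bergdall and Longo \cite{BBL}, and theirs is the only earlier proof that we know. It starts from the smoothness theorem of Bergdall and Hansen \cite[Theorem 6.6.3]{BH}. From \cite[\S\S8.1--8.2]{BH} it then takes flatness of the weight map, the complete intersection property, freeness of cohomology over the Hecke algebra, multiplicity one for overconvergent eigenclasses, and a criterion for these classes to specialize to zero. Finally it evaluates the $L$-ideal by Gorenstein duality.

\subsection{Main result}
Let $\scre$ be the middle-degree eigenvariety of tame level $K_0(\gn_0)$. For each sign $\varepsilon\in\{\pm1\}^d$ it carries the adjoint $L$-ideal sheaf $\scrl^{\ad,\varepsilon}$, defined in \S\ref{ss:sheaf}. A classical point comes from a $p$-refined cuspidal representation $(\pi,\alpha)$. It is \emph{critical} if its overconvergent and classical generalized eigenspaces differ. It is \emph{very decent} if $\pi$ is $p$-distinguished and, in the critical case, an adjoint Selmer group and certain cohomology groups outside the middle degree vanish (Definition \ref{def:decent}).

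\begin{maintheorem}[{\cite[Theorems 1, 2 and 7.4.3, Corollary 3]{BBL}}]\label{thm:main}
Let $x\in\scre$ be a very decent point of tame level $K_0(\gn_0)$, attached to $(\pi,\alpha)$, and let $\varepsilon$ be a sign.
\begin{enumerate}[label=(\roman*)]
\item The following are equivalent: $\scrl^{\ad,\varepsilon}$ vanishes at $x$; the point $x$ is critical; the weight map ramifies at $x$.
\item The sheaf $\scrl^{\ad,\varepsilon}$ is free of rank one near $x$.
\item A local generator $L_p^{\ad}$ vanishes at $x$ if $x$ is critical. Otherwise, up to a non-zero constant,
\[
L_p^{\ad}(x)\doteq e_p(\pi,\alpha)\,L^{\mathrm{alg}}(1,\pi,\Ad^0)\neq0 .
\]
\end{enumerate}
\end{maintheorem}

Here $L^{\mathrm{alg}}$ is the $L$-value divided by a period, and $e_p(\pi,\alpha)$ is the factor \eqref{eq:euler}. Our proof gives slightly more than \cite{BBL}: part (i) holds without the hypothesis on the Selmer group. (That hypothesis is a theorem of Newton and Thorne when $\pi$ does not have complex multiplication \cite{NT}.)

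\subsection{Outline of the argument}
Let $r$ be the local degree of the weight map at $x$. Counting classical forms in a nearby fiber shows that each sign component of cohomology has rank $r$ over weight space. Consequently $x$ is non-critical exactly when $r=1$. Part (i) is then the cycle
\[
r=1\ \Longrightarrow\ \scrl^{\ad,\varepsilon}_x=(1)\ \Longrightarrow\ \Omega^1_{\scre/\scrw,x}=0\ \Longrightarrow\ r=1 .
\]
The first arrow is classical Poincar\'e duality, the second comes from differentiating an eigenvector equation, and the third is Nakayama's lemma. The $L$-ideal is never evaluated at a critical point, so none of the structure theorems listed above is required.

For part (ii), we observe that over a factorial ring a line of eigenvectors has a primitive generator. It therefore suffices to know that $\scre$ is regular at $x$. We prove this rather than quote it, by embedding the tangent vectors of constant central weight into a sum of $d$ lines. The same lines serve at critical and non-critical embeddings, and at crystalline and Steinberg places.

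Several ingredients are borrowed. The pairing of \S\ref{sec:pairing}, its formal properties, and the use of the BGG resolution in Lemma \ref{lem:onto} come from \cite{BBL}; we include proofs. Computing ranks at nearby classical points is standard \cite{Bel-Critical,BH}. The second arrow is a form of \cite[Proposition 9.1.10]{Bel}, and our proof of it is the Hellmann--Feynman calculation of perturbation theory. Bounding a tangent space by a Selmer group and local terms is the method of \cite{BC,Bel-Critical,Bergdall,BH}. In place of the local calculations of \cite{Bergdall} and \cite[\S6.6, Appendix A]{BH} we use one connecting homomorphism. It is the Bloch--Kato dual exponential, or equivalently Fontaine's nilpotent operator, whose relevance to eigenvarieties is known from \cite{BHS}.

\subsection{Notations}
Fix an isomorphism $\C\simeq\qpbar$, and let $\Sigma=\bigsqcup_{v\mid p}\Sigma_v$ be the set of embeddings of $F$ in either field. At a finite place $v$ we have a uniformizer $\varpi_v$, a residue field of order $q_v$ and a decomposition group $G_v$. For $v\mid p$, write $e_v$ and $f_v$ for the ramification index and residue degree. Put $\scro_p=\scro_F\otimes\Z_p$ and $\varpi_p=(\varpi_v)_{v\mid p}$. We use multi-indices: $z^m=\prod_\tau\tau(z)^{m_\tau}$. The coefficient field $L/\Q_p$ is finite and is enlarged freely, which does not affect Theorem \ref{thm:main}. Class field theory matches uniformizers with geometric Frobenius elements, and the cyclotomic character has Hodge--Tate weight $-1$.

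The ideal $\gn_0$ is prime to $p$, and $\gn$ is its product with the primes above $p$. Let $G=\operatorname{Res}_{F/\Q}\GL_2$, let $K=K_0(\gn)$, and let $Y=G(\Q)\backslash G(\A)/K_\infty^+K$ be the Hilbert modular variety, an oriented orbifold of real dimension $2d$. The Hecke algebra $\T$ is generated over $L$ by $T_v,S_v$ for $v\nmid\gn$ and $U_v$ for $v\mid p$. The matrices $t_\zeta=\smallmat\zeta001\in G(\R)$, for $\zeta\in\{\pm1\}^\Sigma$, split cohomology into sign components, marked by a superscript $\varepsilon$.

\section{The analytic twisted Poincar\'e pairing}\label{sec:pairing}

This section defines the pairing and checks the two properties we need: it is Hecke equivariant, and in a classical weight it factors through a perfect pairing on classical cohomology.

\subsection{Weights and distributions}
Write $\scrx(\Gamma)$ for the character variety of a compact abelian $p$-adic Lie group $\Gamma$. Let $\Gamma_p$ be the quotient of $\scro_p^\times$ by the closure of the totally positive units. A weight is a pair $\lambda=(\lambda_1,\lambda_2)$ of characters of $\scro_p^\times$ such that $\lambda_1\lambda_2$ factors through $\Gamma_p$. Thus $\scrw\simeq\scrx(\scro_p^\times)\times\scrx(\Gamma_p)$, and the first factor has dimension $d$. Put $\kappa=\lambda_1/\lambda_2$.

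Let $\Delta\subseteq G(\A_f)$ be the monoid of those $g$ whose $p$-component $g_p=\smallmat abcd$ is integral, with $c\in\varpi_p\scro_p$ and $d\in\scro_p^\times$. If $\lambda$ takes values in an affinoid algebra $A$, then $\Delta$ acts on locally analytic functions $\scro_p\to A$ by
\[
f|_g(z)=\lambda_2({\det}^\circ g)\,\kappa(cz+d)\,f\Bigl(\frac{az+b}{cz+d}\Bigr),
\]
where $\det^\circ g$ is the unit part of $\det g_p$ relative to the $\varpi_v$. The dual module of distributions is $\scrd_\lambda$.

Cohomology is computed by adelic cochains \cite[\S2.1]{Hansen}. These are the $G(\Q)$-invariant singular cochains $\Phi$ on $G(\A)/K_\infty^+$ that are fixed by $K$ under the action $(g\Phi)(\sigma)=g\,\Phi(\sigma g)$. The class $[KgK]\Phi$ is the trace of $g\Phi$ from level $K\cap gKg^{-1}$ to level $K$.

\subsection{The pairing}
Choose generators $\nu_v$ of $\gn$ at the places $v\mid\gn$, with $\nu_v=\varpi_v$ for $v\mid p$. Let $\bw\in G(\A_f)$ be $\smallmat01{-\nu_v}0$ at these places and $1$ elsewhere. Define
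\[
j(h)=\det(h)^{-1}h\bw,\qquad g^\dagger=\det(g)\,\bw^{-1}g^{-1}\bw,\qquad\text{so that}\qquad j(hg)\,g^\dagger=j(h).
\]
At $v\mid\gn$ we have $\smallmat abcd^\dagger=\smallmat a{c/\nu_v}{b\nu_v}d$. Hence $\dagger$ preserves $\Delta$ and $K$, and $j$ induces an automorphism of $Y$. For $\mu,\mu'\in\scrd_\lambda$ put
\[
\langle\mu,\mu'\rangle=\iint\kappa(-1-\varpi_pyz)\,d\mu(y)\,d\mu'(z).
\]
This makes sense because the kernel is locally analytic on $\scro_p^2$. Acting on the kernel by $g$ in the variable $y$, or by $g^\dagger$ in the variable $z$, gives the same function
\[
\lambda_2({\det}^\circ g)\,\kappa(-d-cy-\varpi_pbz-\varpi_payz).
\]
Therefore $\langle g\mu,\mu'\rangle=\langle\mu,g^\dagger\mu'\rangle$. Writing $\cup$ for the cup product formed with $\langle-,-\rangle$, we obtain
\begin{equation}\label{eq:transpose}
(g\Phi\cup j^*\Psi)(\sigma)=(\Phi\cup j^*(g^\dagger\Psi))(\sigma g)\qquad(g\in\Delta).
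\end{equation}
The case $g\in K$ shows that $\Phi\cup j^*\Psi$ descends to $Y$.

\begin{definition}[{\cite[Definition 5.4.1]{BBL}}]
For $\Phi\in H^d_c(Y,\scrd_\lambda)$ and $\Psi\in H^d(Y,\scrd_\lambda)$, set
\[
[\Phi,\Psi]=\int_Y\Phi\cup j^*\Psi\in A .
\]
\end{definition}

We also allow $\Psi\in H^d_c(Y,\scrd_\lambda)$, by forgetting supports. The formula commutes with base change in $A$.

\begin{lemma}\label{lem:adjoint}
The algebra $\T$ acts by self-adjoint operators. The $\varepsilon$-component is orthogonal to the $\eta$-component unless $\eta=-\varepsilon$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:transpose} at level $K\cap gKg^{-1}$. Translation by $g$ preserves orientations, so the projection formula shows that $[KgK]$ is adjoint to $[Kg^\dagger K]$. These double cosets agree for the generators of $\T$: the matrices defining $U_v$ and $S_v$ are fixed by $\dagger$, and the one defining $T_v$ has its diagonal entries exchanged. Translation by $t_\zeta$ commutes with $j$ and multiplies the orientation by $\prod_\tau\zeta_\tau$, which gives the second claim.
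\end{proof}

\subsection{Specialization}\label{ss:classical}
A weight is \emph{classical} if $\lambda_1(z)=z^{(w+n)/2}$ and $\lambda_2(z)=z^{(w-n)/2}$ for integers $w$ and $n_\tau\geq0$ of the same parity. The polynomials of degree at most $n_\tau$ in each $\tau(z)$ are then stable under $\Delta$. Their dual $\scrv_\lambda$ is a quotient of $\scrd_\lambda$, and we write $\Sp_\lambda$ for the induced map on cohomology.

A \emph{$p$-refined representation} $(\pi,\alpha)$ consists of a cohomological cuspidal representation $\pi$ with $\pi_f^K\neq0$ and, for each $v\mid p$, an eigenvalue $\alpha_v$ of $U_v$ on $\pi_f^K$. Put $\beta_v=q_v\omega_\pi(\varpi_v)/\alpha_v$, where $\omega_\pi$ is the central character. Either $\pi_v$ is an unramified principal series and $\beta_v\neq q_v^{\pm1}\alpha_v$, or it is an unramified twist of Steinberg and $\beta_v=q_v\alpha_v$. We call $\pi$ \emph{$p$-distinguished} if $\alpha_v\neq\beta_v$ for all $v\mid p$. The prime-to-$p$ conductor of $\pi$ divides $\gn_0$, and $\pi$ has \emph{tame level $K_0(\gn_0)$} if it equals $\gn_0$.

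If $\pi$ has weight $\lambda$, the pair defines a maximal ideal $\gm\subseteq\T$ occurring in $H^d_c(Y,\scrv_\lambda)$, with $U_v$-eigenvalue $\varpi_v^{(n-w)/2}\alpha_v$. Harder's description of the cohomology \cite{Harder}, with strong multiplicity one and the theory of new vectors \cite{Casselman}, gives the following.
\begin{itemize}
\item[(H)] Every eigensystem in $H^*_c(Y,\scrv_\lambda)$ comes from a $p$-refined representation or is attached to a sum of two Galois characters. If $\pi$ is $p$-distinguished of tame level $K_0(\gn_0)$, then $H^*_c(Y,\scrv_\lambda)_\gm\to H^*(Y,\scrv_\lambda)_\gm$ is an isomorphism, both sides lie in degree $d$, and each sign component is a line.
\end{itemize}

\begin{lemma}\label{lem:classical}
Let $\lambda$ be classical. The pairing $[-,-]$ factors through $\Sp_\lambda$ in both variables. If $\pi$ is $p$-distinguished of tame level $K_0(\gn_0)$, the resulting pairing between the lines $H^d_c(Y,\scrv_\lambda)_\gm^{\varepsilon}$ and $H^d_c(Y,\scrv_\lambda)_\gm^{-\varepsilon}$ is non-zero.
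\end{lemma}

\begin{proof}
Since $\kappa(z)=z^n$, the binomial theorem gives
\[
\langle\mu,\mu'\rangle=(-1)^n\sum_{0\leq m\leq n}\binom nm\varpi_p^m\,\mu(z^m)\,\mu'(z^m).
\]
This is a perfect pairing on $\scrv_\lambda$. By Poincar\'e duality, $\int_Y\phi\cup j^*\psi$ is a perfect pairing between $H^d_c(Y,\scrv_\lambda)$ and $H^d(Y,\scrv_\lambda)$. Lemma \ref{lem:adjoint} holds for it with the same proof, so it remains perfect between the $(\gm,\varepsilon)$- and $(\gm,-\varepsilon)$-components. Now apply (H).
\end{proof}

\section{The eigenvariety}

After recalling the basic properties of $\scre$, we compute the rank of cohomology near a classical point. The last subsection bounds the tangent space and plays no part in Theorem \ref{thm:main}(i).

\subsection{The middle-degree eigenvariety}
A point $y\in\scre$ is a weight $\lambda_y$ together with a finite slope eigensystem that occurs in $H^*_c(Y,\scrd_{\lambda_y})$ in degree $d$ and in no other degree. A subscript $y$ denotes localization at this eigensystem. We use the following standard facts.
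\begin{enumerate}[label=(E\arabic*)]
\item\label{E:good} \emph{Construction} \cite[\S\S6.2, 6.4]{BH}. The space $\scre$ is reduced. It has a basis of connected affinoids $U=\Sp\,T$, the \emph{good neighborhoods}, each finite over an affinoid open $\Omega=\Sp\,A$ of $\scrw$. To $U$ corresponds a Hecke-stable direct summand $M=\bigoplus_\varepsilon M^\varepsilon$ of $H^d_c(Y,\scrd_\Omega)$, finite projective over $A$, and $T$ is the image of $\T\otimes_LA$ in $\operatorname{End}_A(M)$. The modules $M$ form a coherent sheaf on $\scre$. The fiber of $M$ at $\lambda'\in\Omega$ is $\bigoplus_yH^d_c(Y,\scrd_{\lambda'})_y$, summed over the points $y\in U$ of weight $\lambda'$.

\item\label{E:twist} \emph{Twisting} \cite[\S6.3]{BH}. Any $\theta\in\scrx(\Gamma_p)$ extends to a $p$-adic Hecke character $\vartheta$ unramified outside $p\infty$. Cup product with $\vartheta\circ\det$ is an isomorphism $H^*_c(Y,\scrd_\lambda)\simeq H^*_c(Y,\scrd_{\theta^{-1}\lambda})$, where $\theta\lambda=(\theta\lambda_1,\theta\lambda_2)$. It permutes the sign components. It multiplies the eigenvalues of $T_v$ and $U_v$ by $\vartheta(\varpi_v)$, and that of $S_v$ by $\vartheta(\varpi_v)^2$.

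\item\label{E:control} \emph{Classicality} \cite[Theorem 3.2.5]{Hansen}, \cite[\S6.3]{BH}. Given $h$, the map $\Sp_\lambda$ is an isomorphism on the part of $H^*_c$ of slope at most $h$ once all the $n_\tau$ are large enough.

\item\label{E:galois} \emph{Galois representations} (\cite{Skinner} and the works cited there; \cite[\S6.5]{BH}). Let $G_{F,\gn}$ be the Galois group of the maximal extension of $F$ unramified outside $\gn\infty$. A $p$-refined representation has an absolutely irreducible $\rho_\pi:G_{F,\gn}\to\GL_2(L)$, compatible with local Langlands at every finite place, with $\tau$-Hodge--Tate weights $\frac{w-n_\tau}2$ and $\frac{w+n_\tau}2+1$. Over a small good neighborhood of the corresponding point, $\rho_\pi$ deforms to a continuous $\rho:G_{F,\gn}\to\GL_2(T)$ for which Frobenius at $v\nmid\gn$ has trace $T_v$ and determinant $q_vS_v$.
\end{enumerate}

\subsection{Very decent points}
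A point $x$ of classical weight $\lambda$ is \emph{classical} if it comes from a $p$-refined representation $(\pi,\alpha)$ of weight $\lambda$. It is \emph{non-critical} if $\Sp_\lambda:H^*_c(Y,\scrd_\lambda)_x\to H^*_c(Y,\scrv_\lambda)_x$ is an isomorphism, and \emph{critical} otherwise.

For $S\subseteq\Sigma$, let $\lambda_S$ be the weight obtained on replacing $n_\tau$ by $-2-n_\tau$ for $\tau\in S$. The BGG resolution \cite[Theorem 3.3.10]{Urban} is an exact sequence
\[
0\to\scrc_d\to\dots\to\scrc_1\to\scrc_0=\scrd_\lambda\to\scrv_\lambda\to0,\qquad\scrc_i=\bigoplus_{|S|=i}\scrd_{\lambda_S}.
\]
We twist the action of $\Delta$ on each summand so that the maps are equivariant; this rescales the $U_v$. Then $H^*_c(Y,\scrc_i)_x$ is the sum of the localizations at the companion eigensystems of \cite[\S6.4]{BBL}.

\begin{definition}[{\cite[Definition 6.4.2]{BBL}}]\label{def:decent}
The classical point $x$ is \emph{very decent} if $\pi$ is $p$-distinguished and $x$ either is non-critical or satisfies both of the following conditions:
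\begin{enumerate}[label=(\alph*)]
\item $H^1_f(G_{F,\gn},\ad\rho_\pi)=0$;
\item $H^k_c(Y,\scrc_i)_x=0$ for all $i$ and all $k\neq d$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:onto}
If $x$ is non-critical or satisfies \textup{(b)}, then $\Sp_\lambda:H^d_c(Y,\scrd_\lambda)_x\to H^d_c(Y,\scrv_\lambda)_x$ is surjective.
\end{lemma}

\begin{proof}
Assume (b), and let $\mathscr B_i$ be the image of $\scrc_i$ in $\scrc_{i-1}$. Descending induction along the sequences $0\to\mathscr B_{i+1}\to\scrc_i\to\mathscr B_i\to0$ gives $H^k_c(Y,\mathscr B_i)_x=0$ for $k>d$. The cokernel of $\Sp_\lambda$ embeds in $H^{d+1}_c(Y,\mathscr B_1)_x=0$.
\end{proof}

\subsection{The rank of cohomology}\label{ss:rank}
For the rest of this section, $x\in\scre$ is a classical point of weight $\lambda$ and tame level $K_0(\gn_0)$, with residue field $L$. Choose a good neighborhood $U$ that carries the representation $\rho$, such that $\Omega$ is a polydisc and $x$ is the only point of $U$ over $\lambda$.

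After shrinking $U$, every $\rho_y$ is absolutely irreducible, and at each $v\mid\gn_0$ its inertia invariants have dimension at most that for $\rho_x$; both conditions are open. Wild inertia at such a place acts through a finite quotient, so the Swan conductor is constant on $U$. Hence the prime-to-$p$ conductor of every $\rho_y$ is divisible by $\gn_0$.

Let $Z_C$ be the set of weights $\theta\lambda'$, where $\theta\in\scrx(\Gamma_p)$ and $\lambda'$ is classical with all $n'_\tau>C$. It is Zariski dense in every polydisc centered at a twist of a classical weight. To see this, multiply the center by $(\theta z^m,\theta z^{-m})$, with $\theta$ near $1$ and the $m_\tau$ large and sufficiently divisible.

\begin{proposition}\label{prop:rank}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $C$ large, each $y\in U$ over $Z_C$ is a twist of a non-critical point whose representation is $p$-distinguished, unramified above $p$, and of tame level $K_0(\gn_0)$.
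\item For every sign $\varepsilon$, the $A$-modules $M^\varepsilon$ and $T$ have the same rank.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{E:twist}, $y$ is a twist of a point $y'$ of classical weight with all $n'_\tau>C$. The slopes $v_p(U_v)$ are bounded on $U$ and unchanged by twisting. So \ref{E:control} shows that specialization is an isomorphism at $y'$. As $\rho_y$ is irreducible, (H) shows that $y'$ comes from a $p$-refined representation $(\pi',\alpha')$. Its prime-to-$p$ conductor divides $\gn_0$ and equals that of $\rho_y$, so it is $\gn_0$. For $v\mid p$, the valuation
\[
v_p(\beta'_v/\alpha'_v)=\frac1{e_v}\sum_{\tau\in\Sigma_v}(n'_\tau+1)-2v_p(U_v(y))
\]
is large, so $\beta'_v$ is neither $\alpha'_v$ nor $q_v\alpha'_v$. This proves (i).

By (i), (H) and \ref{E:good}, the dimension of the fiber of $M^\varepsilon$ at a weight in $Z_C\cap\Omega$ is the number of geometric points of $U$ over that weight. Since $T$ is reduced and torsion-free over $A$, it is \'etale over a non-empty Zariski open subset of $\Omega$. This subset meets $Z_C$, and over it the number of points is the rank of $T$.
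\end{proof}

\subsection{The tangent space}
Fix $v\mid p$. Let $\chi_v:G_v\to A^\times$ correspond to the character of $F_v^\times$ that is $\lambda_2$ on units and $1$ on $\varpi_v$, where $\lambda_2$ now refers to the universal weight over $\Omega$. Put $W_v=\rho|_{G_v}\otimes\chi_v$.

By \ref{E:galois}, the fiber of $W_v$ at a classical point is semistable with $\tau$-weights $0$ and $n_\tau+1$. The eigenvalues of $\varphi^{f_v}$ there are $U_v$ and $U_v\beta_v/\alpha_v$. Twisting a point by $\vartheta$ twists this fiber by the unramified character with Frobenius value $\vartheta(\varpi_v)$. So the same description holds at the points over $Z_C$, where $W_v$ is moreover crystalline by Proposition \ref{prop:rank}(i). These points are Zariski dense and accumulate, as $T$ is finite and torsion-free over $A$. Hence the $\tau$-Sen weights of $W_v$ are $0$ and $k_\tau+1$, where $(k_\tau)\in A^\Sigma$ is the derivative of $\kappa$ at $1$.

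Thus $(W_v,U_v)$ is a weakly refined family in the sense of the next theorem. The theorem is the analytic continuation of crystalline periods, due to Kisin \cite{Kisin} and Bella\"iche--Chenevier \cite[\S4.3]{BC} over $\Q_p$ and to Liu \cite[\S4.3]{Liu} in general.

\begin{theorem}\label{thm:liu}
Let $W$ be a rank two representation of $G_v$ over a reduced affinoid algebra $T$, and let $u\in T^\times$. Suppose that $(W,u)$ is \emph{weakly refined}: $0$ is a Sen weight at every embedding; on a Zariski dense set $Z$, the fibers are crystalline with non-negative weights and $u$ is an eigenvalue of $\varphi^{f_v}$; and for each $C$, the points of $Z$ whose other weights exceed $C$ accumulate at every point of $Z$.

Let $x$ be a point at which $W$ is semistable with non-negative weights and $u(x)$ is a simple eigenvalue of $\varphi^{f_v}$. Then for every $\gm_x$-primary ideal $I$, the module $D_{\cris}(W/IW)^{\varphi^{f_v}=u}$ is free of rank one over $F_{v,0}\otimes_{\Q_p}T/I$, where $F_{v,0}$ is the maximal unramified subfield of $F_v$.
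\end{theorem}

\begin{proposition}[{cf.\ \cite[Theorem 6.6.3]{BH}}]\label{prop:regular}
If $\pi$ is $p$-distinguished and $H^1_f(G_{F,\gn},\ad\rho_\pi)=0$, then the local ring $T_x$ is regular.
\end{proposition}

\begin{proof}
Let $\mathfrak t_0$ be the space of tangent vectors $\xi:T\to L[s]/(s^2)$ at $x$ along which $\lambda_1\lambda_2$ is constant. Its codimension in the tangent space is at most $\dim\scrx(\Gamma_p)=\dim T_x-d$. So it is enough to prove $\dim\mathfrak t_0\leq d$.

Fix $v\mid p$ and write $W=W_v$. The representation $W_\xi$ is an extension of $W_x$ by itself, whose class is linear in $\xi$. All weights are non-negative, so $B_{\dR}^+$ computes $D_{\dR}$ for both $W_x$ and $W_\xi$. Put $D=D_{\dR}(W_x)=\bigoplus_{\tau\in\Sigma_v}D_\tau$. For $R=B_{\dR}^+$ or $\C_p$, cup product with the logarithm of the cyclotomic character is an isomorphism
\[
H^0(G_v,R\otimes_{\Q_p}W_x)\xrightarrow{\ \simeq\ }H^1(G_v,R\otimes_{\Q_p}W_x),
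\]
because $W_x$ is de Rham (Tate; see \cite[Chapter II, \S1.2]{Kato}). The connecting map of the extension $B_{\dR}^+\otimes W_\xi$ is therefore a tuple of endomorphisms $\delta_\tau(\xi)$ of the planes $D_\tau$, linear in $\xi$. Its kernel consists of the vectors that lift to $D_{\dR}(W_\xi)$. It satisfies two constraints.
\begin{itemize}
\item It kills the line $\ell_\tau\subseteq D_\tau$ spanned by the crystalline period of eigenvalue $U_v(x)$. Indeed, that period lifts to $W_\xi$ by Theorem \ref{thm:liu} and a count of dimensions.
\item Its image lies in the line $\Fil^1D_\tau$. Indeed, $0$ is still a simple Sen weight of $W_\xi$, so all of $H^0(G_v,\C_p\otimes W_x)=D/\Fil^1D$ lifts to $W_\xi$, and the connecting map for $R=\C_p$ is zero.
\end{itemize}
Letting $v$ vary, we obtain a linear map to a space of dimension $d$:
\[
\delta:\mathfrak t_0\longrightarrow\bigoplus_{\tau\in\Sigma}\Hom_L(D_\tau/\ell_\tau,\Fil^1D_\tau).
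\]

We claim that $\delta$ is injective. If $\delta(\xi)=0$, then each $W_{v,\xi}$ is de Rham. Its Sen weights are then constant, so $\kappa$ is constant along $\xi$. Since $\xi\in\mathfrak t_0$, the weight and the characters $\chi_v$ are constant as well. Thus $\rho_\xi$ is de Rham above $p$.

Every $\pi_v$ is generic, so its Weil--Deligne representation has no non-zero map to its Tate twist. This implies that $H^1_f(G_v,\ad\rho_\pi)$ equals $H^1_g$ for $v\mid p$ and all of $H^1$ for $v\nmid p$ (\cite[\S3]{BK}, \cite[\S\S1.1--1.2]{Allen}). The class of $\rho_\xi$ therefore lies in $H^1_f(G_{F,\gn},\ad\rho_\pi)=0$. So $\rho_\xi$ is the trivial deformation, and $T_v$ and $S_v$ are constant along $\xi$.

Finally, Theorem \ref{thm:liu} now shows that $\xi(U_v)$ is a root of the characteristic polynomial of $\varphi^{f_v}$ on $D_{\mathrm{st}}(W_{v,x})$. That polynomial has simple roots, so $U_v$ is constant too. These operators generate $T$ over $A$, and hence $\xi=0$.
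\end{proof}

\section{The adjoint $L$-ideal and ramification of the weight map}

In this section we prove one proposition of commutative algebra and deduce Theorem \ref{thm:main} from it.

\subsection{The $L$-ideal of a pairing}
Let $T$ be a finite algebra over a noetherian ring $A$. Let $M$ and $N$ be $T$-modules with an $A$-bilinear pairing $[-,-]:M\times N\to A$ for which $T$ is self-adjoint. The module of eigenvectors
\[
M_T=\{\Phi\in M\otimes_AT:(t\otimes1-1\otimes t)\Phi=0\text{ for all }t\in T\}
\]
pairs with $N_T$ into $T$ by extension of scalars. Following \cite[\S9.1.3]{Bel}, the \emph{$L$-ideal} $\gL\subseteq T$ is the ideal generated by the values of this pairing.

\begin{proposition}\label{prop:algebra}
Let $A$ be a normal local domain containing $\Q$. Let $T$ be local with the same residue field, and torsion-free of rank $r$ over $A$. Suppose that $M$ and $N$ are free of rank $r$ over $A$, and that $[-,-]$ is non-zero modulo $\gm_A$.
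\begin{enumerate}[label=(\roman*)]
\item The conditions $r=1$, $\gL=T$ and $\Omega^1_{T/A}=0$ are equivalent.
\item If $T$ is factorial, then $\gL$ is free of rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
If $r=1$, then $T=A$ by normality. So $M_T=M$ and $N_T=N$, and $\gL$ contains a unit.

Next let $\partial:T\to\Omega^1_{T/A}$ be the universal derivation, and take $\Phi\in M_T$, $\Psi\in N_T$ and $t\in T$. Applying $1\otimes\partial$ to the equation defining $M_T$ gives
\[
(t\otimes1-1\otimes t)\,\partial\Phi=\Phi\,\partial t\qquad\text{in }M\otimes_A\Omega^1_{T/A}.
\]
Pair this with $\Psi$. The operator $t\otimes1-1\otimes t$ is self-adjoint and kills $\Psi$, so $[\Phi,\Psi]\,\partial t=0$. Thus $\gL$ annihilates $\Omega^1_{T/A}$, and $\gL=T$ forces $\Omega^1_{T/A}=0$.

If $\Omega^1_{T/A}=0$, then $\gm_T=\gm_AT$. The map $A\to T$ is then onto by Nakayama's lemma, so $r=1$. This proves (i).

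For (ii), let $Q\subseteq E$ be the fraction fields of $A\subseteq T$. By the hypothesis on ranks, $M\otimes_AQ$ and $N\otimes_AQ$ are lines over $E$. The pairing between them is non-zero and its kernels are $E$-subspaces, so it is perfect. Since $E/Q$ is separable, the multiplication map $E\otimes_QE\to E$ is the projection onto a direct factor. Its idempotent is self-adjoint and cuts out the eigenvectors in $M\otimes_AE$ and $N\otimes_AE$. These eigenvectors therefore form two lines that pair non-trivially.

Now $M_T$ is the intersection of the first line with $M\otimes_AT\simeq T^r$. As $T$ is factorial, it is generated by a vector $\Phi$ whose coordinates have no common factor. Likewise $N_T=T\Psi$. Hence $\gL$ is generated by $[\Phi,\Psi]\neq0$.
\end{proof}

\subsection{The adjoint $L$-ideal sheaf}\label{ss:sheaf}
For a good neighborhood $U$, Lemma \ref{lem:adjoint} allows us to form the $L$-ideal $\gL_U\subseteq T$ of the pairing $M^\varepsilon\times M^{-\varepsilon}\to A$. These ideals glue. Indeed, if $U'\subseteq U$ is good, then $T'$ and $M'$ are cut out of $T\otimes_AA'$ and $M\otimes_AA'$ by an idempotent. Since $T\to T'$ is flat, $M_T\otimes_TT'$ is the module of eigenvectors in $M\otimes_AT'$. The idempotent fixes each such eigenvector, so $M_T\otimes_TT'=M'_{T'}$ and $\gL_UT'=\gL_{U'}$. The resulting coherent ideal sheaf is $\scrl^{\ad,\varepsilon}$, as in \cite[Definition 7.4.2]{BBL}.

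The interpolation factor of \cite[\S3.8]{BBL} is
\begin{equation}\label{eq:euler}
e_p(\pi,\alpha)=\prod_{\substack{v\mid p\\ \pi_v\text{ Steinberg}}}\frac{-\alpha_v}{1+q_v^{-1}}\ \prod_{\substack{v\mid p\\ \pi_v\text{ unramified}}}\frac{q_v-1}{q_v^2}\,(\alpha_v-\beta_v)\Bigl(1-\frac{\beta_v}{q_v\alpha_v}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $U$ as in \S\ref{ss:rank}, and let $r$ be the rank of $T$ over $A$. By Proposition \ref{prop:rank}(ii) and \ref{E:good}, each sign component of $H^d_c(Y,\scrd_\lambda)_x$ has dimension $r$. By Lemma \ref{lem:onto} and (H), it surjects onto the corresponding classical component, which is a line. All other degrees vanish. Therefore
\[
x\text{ is non-critical}\iff r=1 .
\]
The same surjectivity and Lemma \ref{lem:classical} show that the pairing $M^\varepsilon\times M^{-\varepsilon}\to A$ is non-zero at $\lambda$. After localizing at $\lambda$, which turns $T$ into $T_x$, we are in the situation of Proposition \ref{prop:algebra}. Its first part gives (i). Condition (a) of Definition \ref{def:decent} has not been used so far.

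For (ii), it suffices by coherence to show that $\gL_UT_x$ is free of rank one. If $x$ is non-critical, this is the unit ideal. If $x$ is critical, then $T_x$ is regular by Proposition \ref{prop:regular}. It is therefore factorial, and Proposition \ref{prop:algebra}(ii) applies.

The critical case of (iii) is contained in (i). In the non-critical case $T_x=A_\lambda$. Lift non-zero classical eigenclasses $\phi_\alpha^{\pm\varepsilon}$ to local generators $\Phi^{\pm}$ of $M^{\pm\varepsilon}$. Then $[\Phi^+,\Phi^-]$ generates the $L$-ideal, and by Lemma \ref{lem:classical} its value at $x$ is $[\phi_\alpha^{\varepsilon},\phi_\alpha^{-\varepsilon}]\neq0$. On the other side, $e_p(\pi,\alpha)\neq0$ because $\beta_v\notin\{\alpha_v,q_v\alpha_v\}$ at the unramified places. Also $L(1,\pi,\Ad^0)\neq0$, because $L(s,\pi\times\pi^\vee)$ has a simple pole at $s=1$ \cite{JS}. The two sides of (iii) thus differ by a non-zero constant.
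\end{proof}

\subsection{A final remark}

\begin{remark}
A generator of an ideal is defined only up to a unit, so part (iii), here as in \cite{BBL}, leaves the constant unspecified. The exact period formula of \cite[Theorem 3.8.2]{BBL} is a separate result, which we neither use nor reprove. The way in which $[\phi_\alpha^{\varepsilon},\phi_\alpha^{-\varepsilon}]$ depends on the refinement can, however, be found without zeta integrals.

Let $v\mid p$ with $\pi_v$ unramified, and drop $v$ from the notation. Omitting $\bw$ from the classical pairing gives a bilinear form $b$ on $\pi_v$ with $b(g\phi,\psi)=b(\phi,\det(g)g^{-1}\psi)$. The pairing at spherical level is $b(\phi,\psi)$, and at Iwahori level it is $(q+1)\,b(\phi,\bw\psi)$. The operator $\bw$ is self-adjoint for $b$, and $\bw^2=\alpha\beta/q$. For spherical $\phi$ and $\psi$ we have $(q+1)\,b(\phi,\bw\psi)=(\alpha+\beta)\,b(\phi,\psi)$, since $\bw$ lies in the double coset of $T_v$. The refinement of $\phi$ is $\phi_\alpha=(1-\alpha^{-1}\bw)\phi$. Expanding $\bw(1-\alpha^{-1}\bw)^2$ yields
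\[
(q+1)\,b(\phi_\alpha,\bw\psi_\alpha)=(\alpha-\beta)\Bigl(1-\frac{\beta}{q\alpha}\Bigr)\,b(\phi,\psi).
\]
Up to a constant depending only on $q$, this is the factor in \eqref{eq:euler}. What remains is the pairing of the newform classes, whose relation to $L(1,\pi,\Ad^0)$ is classical \cite{Ghate,Dimitrov}.
\end{remark}

\end{document}
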